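\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\KT}{\mathscr K}
\newcommand{\PF}{\mathscr D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[One Bessel transform and multi-loop Feynman diagrams]
{One Bessel transform, critical $L$-values,\\ and multi-loop Feynman diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's evaluations of Bessel moments with 5, 6 and 8
factors, in terms of gamma values and critical values of modular $L$-series.
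All three cases follow from one integral transform of $I_0^2K_0^2$, which we
compute directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

The Bessel moments
\[
\IKM(a,b;n):=\int_0^\infty [I_0(t)]^a[K_0(t)]^b\,t^n\dd t
\]
are Feynman integrals of two-dimensional quantum field theory. Numerical work of
Bailey--Borwein--Broadhurst--Glasser \cite{BBBG}, Laporta \cite{Laporta} and
Broadhurst \cite{Broadhurst} predicted that certain moments with $a+b=5$ reduce
to gamma values, and that certain moments with $a+b\in\{6,8\}$ are critical
$L$-values of cusp forms of level 6. After the partial results for $a+b=5$ in
\cite{BBBG,BKV,Samart}, Zhou \cite{ZhouWick} proved these predictions.

The existing proofs treat the three cases differently. For 5 factors, Zhou uses
a random walk integral from \cite{BSWZ}, an inhomogeneous Picard--Fuchs
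equation, and a table of derivatives at a point of complex multiplication (CM).
The inhomogeneous equation can be traded for a Wro\'nskian factorization
\cite{ZhouDet}. For 6 factors, he splits the integrand as $3+3$. This calls for
a second modular parametrization, Ramanujan's cubic transformations, and a
comparison with random walk integrals along several geodesics
\cite[\S4]{ZhouWick}. For 8 factors, the shortest argument we know is his later
one \cite[\S3.1]{ZhouQ}. It takes as inputs Vanhove's differential equations
for several integrals, Verrill's modular solutions, known evaluations at the
origin, and a CM value.

We show that one homogeneous differential equation for one integral is enough
for all three cases.

\subsection{Statement of results and plan of proof}

For $\im z>0$, put $q=e^{2\pi iz}$,
$\eta(z)=e^{\pi iz/12}\prod_{n\ge1}(1-q^n)$ and $\eta_d=\eta(dz)$. Define
\begin{gather*}
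f_{4,6}=(\eta_1\eta_2\eta_3\eta_6)^2,\qquad
f_{6,6}=\frac{(\eta_2\eta_3)^9}{(\eta_1\eta_6)^3}
       +\frac{(\eta_1\eta_6)^9}{(\eta_2\eta_3)^3},\\
C=\frac{\Gamma(\frac1{15})\Gamma(\frac2{15})\Gamma(\frac4{15})\Gamma(\frac8{15})}
       {240\sqrt5\,\pi^2}.
\end{gather*}
The $L$-values and Eichler integrals of these two forms are related by
\begin{equation}\label{eq:Lambda}
\Lambda_k(s):=\int_0^\infty f_{k,6}(iy)y^{s-1}\dd y
=i^{-s}\int_0^{i\infty}f_{k,6}(z)z^{s-1}\dd z
=\frac{\Gamma(s)}{(2\pi)^s}L(f_{k,6},s).
\end{equation}

\begin{theorem}[Bessel moments with 5, 6 and 8 factors]\label{thm:main}
\textup{(a)} For 5 factors,
\[
\begin{pmatrix}\IKM(1,4;1)&\IKM(1,4;3)\\[3pt]\IKM(2,3;1)&\IKM(2,3;3)\end{pmatrix}
=\begin{pmatrix}
\pi^2C&\pi^2\left(\frac2{15}\right)^2\left(13C-\frac1{10C}\right)\\[3pt]
\frac{\sqrt{15}\pi}2C&
\frac{\sqrt{15}\pi}2\left(\frac2{15}\right)^2\left(13C+\frac1{10C}\right)
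\end{pmatrix}.
\]
\textup{(b)} For 6 factors,
\begin{gather*}
\frac3{\pi^2}\IKM(1,5;1)=\IKM(3,3;1)=\frac32L(f_{4,6},2),\\
\IKM(2,4;1)=\frac{\pi^2}2L(f_{4,6},1)=\frac32L(f_{4,6},3).
\end{gather*}
\textup{(c)} For 8 factors,
\begin{gather*}
\frac1{\pi^2}\IKM(1,7;1)=\IKM(3,5;1)=\frac94L(f_{6,6},4),\\
\IKM(4,4;1)=L(f_{6,6},3),\qquad \IKM(2,6;1)=\frac{27}4L(f_{6,6},5).
\end{gather*}
\textup{(d)} Moreover, $9\pi^2\IKM(4,4;1)=14\IKM(2,6;1)$ and
$L(f_{6,6},5)/L(f_{6,6},3)=2\pi^2/21$.
\end{theorem}

In view of \eqref{eq:Lambda}, this includes every formula stated in
\cite[\S1.2]{ZhouWick}. We do not reprove the further integral representations
in the body of that paper, such as those for random walks or for $\IKM(1,5;3)$
and $\IKM(2,4;3)$.

In \S\ref{sec:transform}, we compute
\[
F(x)=\int_0^\infty K_0(xt)[I_0(t)K_0(t)]^2\,t\dd t
\]
from its differential equation and its leading behavior at infinity. A Wick
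rotation then gives two companion integrals. The three resulting formulae are
those of \cite[Proposition 3.1]{ZhouQ}, but our derivation needs no special
value of a Bessel moment or a modular function.

In \S\ref{sec:five}, we set $x=1$, where $F$ and one of its companions have the
same integrand. In \cite{ZhouQ}, this coincidence is combined with a known CM
value to fix a constant. We use it in the opposite direction: it locates the CM
point, and then determines the derivatives needed for the second column in (a).

In \S\ref{sec:six}, we split 6 factors as $4+2$. A quadratic equation for
$f_{4,6}(z/2)$ turns the resulting integrals directly into $L$-values. This
step and \S\ref{sec:five} are the main simplifications.

In \S\ref{sec:eight}, we deduce (c) and (d) by Zhou's method of pairing Hankel
transforms.

Apart from textbook facts recalled in \S\S\ref{ss:bessel}--\ref{ss:modular},
the only result quoted without proof is the Chowla--Selberg formula. It is used
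once, to write a product of two eta values in terms of $C$. References to the
literature on Bessel moments serve only to give credit.

\section{A Bessel transform and its Wick rotation}\label{sec:transform}

\subsection{Some analytic properties of Bessel functions}\label{ss:bessel}

We abbreviate $I=I_0(t)$, $K=K_0(t)$, $\vartheta=t\,\mathrm d/\mathrm dt$ and
$\theta=x\,\mathrm d/\mathrm dx$. The following facts are classical
\cite{Watson}. Both $I$ and $K$ solve $\vartheta^2w=t^2w$, and
\begin{equation}\label{eq:series}
K_0(t)=-\Big(\log\frac t2+\gamma\Big)I_0(t)
+\sum_{n\ge1}\Big(1+\frac12+\dots+\frac1n\Big)\frac{(t/2)^{2n}}{(n!)^2},
\end{equation}
where $\gamma$ is Euler's constant. As $I_0(-it)=J_0(t)$, it follows that
\begin{equation}\label{eq:rot}
\im K_0(-it)=\frac\pi2J_0(t),\qquad K_0(e^{-\pi i}t)=K+\pi iI\qquad(t>0).
\end{equation}
For $|\arg t|\le\pi$, one has
\begin{equation}\label{eq:bounds}
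K_0(t)=O\big(|t|^{-1/2}e^{-\re t}\big),\qquad
I_0(t)=O\big(|t|^{-1/2}e^{|\re t|}\big),
\end{equation}
and each derivative obeys the same bound when $|t|\ge1$. We also need
\cite[6.561.16, 6.552.1]{GR}
\begin{align}
\int_0^\infty K_0(s)(s/2)^\varepsilon s\dd s&=[\Gamma(1+\varepsilon/2)]^2
&&(\varepsilon>-2),\label{eq:Mellin}\\
\int_0^\infty\frac{J_0(\xi t)\dd\xi}{\sqrt{\xi^2+4}}&=I_0(t)K_0(t)
&&(t>0).\label{eq:IK}
\end{align}

For $j\in\{2,3,4\}$, put
\[
\phi_j=I^{4-j}K^j,\qquad h_j(\xi)=\int_0^\infty J_0(\xi t)\phi_j(t)\,t\dd t .
\]
The functions $\sqrt t\,\phi_j$ belong to $L^1(0,\infty)\cap L^2(0,\infty)$, so
Parseval's theorem for Hankel transforms gives
\begin{equation}\label{eq:Parseval}
\int_0^\infty h_j(\xi)h_k(\xi)\,\xi\dd\xi
=\int_0^\infty\phi_j(t)\phi_k(t)\,t\dd t=\IKM(8-j-k,j+k;1).
\end{equation}

Finally, for $x>0$, define
\begin{equation}\label{eq:KT}
\KT\phi(x)=\int_0^\infty K_0(xt)\phi(t)\,t\dd t
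=\frac1{x^2}\int_0^\infty K_0(s)\phi(s/x)\,s\dd s,
\end{equation}
and set $F=\KT\phi_2$, $G=\KT\phi_3$.

\begin{lemma}[Continuation and asymptotics]\label{lm:asymp}
The functions $F$ and $G$ extend holomorphically to a connected neighborhood of
$\{x\ne0:\re x\ge0\}$. For $\re x\geq0$, they are given by the first integral in
\eqref{eq:KT}, and are $O(|x|^{-1/2})$ at zero and $O(|x|^{-2}\log^3|x|)$ at
infinity. In the same half-plane,
\begin{equation}\label{eq:Finf}
x^2F(x)=\log^2x+\frac{\pi^2}{12}+O(|x|^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:series} and \eqref{eq:bounds}, both $\phi_2(t)$ and $\phi_3(t)$ are
$O\big((1+\lvert\log|t|\rvert)^3e^{4\max(0,-\re t)}\big)$. So the second
integral in \eqref{eq:KT} is holomorphic for $|\arg x|<\pi$,
$\re(1/x)>-\frac14$, and gives the bound at infinity. For $\re x\ge0$, the first
integrand is $O(|x|^{-1/2}\sqrt t\,\phi_j(t))$. Hence the first integral is
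continuous for $\re x\ge0$, $x\ne0$, agrees there with the continuation, and
gives the bound at zero.

For $\re t\ge0$, we have $\phi_2(t)=(\log\frac t2+\gamma)^2+O(|t|)$. Insert this
into the second integral. By \eqref{eq:Mellin} and
$e^{\gamma\varepsilon}[\Gamma(1+\varepsilon/2)]^2
=1+\pi^2\varepsilon^2/24+O(\varepsilon^3)$,
the moments of orders $0,1,2$ of $\log\frac s2+\gamma$ against $K_0(s)s\dd s$
are $1,0,\pi^2/12$. This proves \eqref{eq:Finf}.
\end{proof}

\subsection{Some modular forms of level 6}\label{ss:modular}

We use the following standard facts \cite{Ono,Zagier}.
\begin{itemize}
\item The modular curve $X_0(6)$ has four cusps, and a non-zero holomorphic form
of even weight $k$ on $\varGamma_0(6)$ has $k$ zeros on it. Thus two such forms
are equal if they agree through $q^k$.
\item An eta quotient $\prod_{d\mid6}\eta_d^{r_d}$ of even weight
$\frac12\sum r_d$ is a holomorphic form on $\varGamma_0(6)$ if
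$\sum dr_d\equiv\sum(6/d)r_d\equiv0\pmod{24}$, if $\prod d^{r_d}$ is a rational
square, and if $\sum\gcd(c,d)^2r_d/d\ge0$ for every $c\mid6$. It is a cusp form
if these inequalities are strict.
\item If $f$ is a cusp form on $\varGamma_0(6)$, then so is
$f(\frac z2)+f(\frac{z+1}2)$.
\item Let $D=q\,\mathrm d/\mathrm dq$. If $f$ has weight 0, then $Df$ has weight
2. If $f$ has weight 2, then the Rankin--Cohen expression $3(Df)^2-2fD^2f$ has
weight 8.
\item One has $\eta(i/y)=\sqrt y\,\eta(iy)$ for $y>0$.
\end{itemize}
The last fact gives $f_{k,6}(i/(6y))=(\sqrt6\,y)^kf_{k,6}(iy)$, and therefore
\begin{equation}\label{eq:FE}
\Lambda_k(s)=6^{k/2-s}\Lambda_k(k-s).
\end{equation}

Set
\[
X=\Big(\frac{\eta_2\eta_6}{\eta_1\eta_3}\Big)^6
=q\prod_{n\text{ odd}}\frac1{(1-q^n)^6(1-q^{3n})^6},\quad
Z=\frac{(\eta_1\eta_3)^4}{(\eta_2\eta_6)^2},\quad
E=\frac{DX}X,\quad R=\frac EZ .
\]

\begin{lemma}[Four modular identities]\label{lm:mod}
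We have $f_{4,6}=XZ^2$ and
\begin{align}
R^2&=P:=(1+4X)(1+16X),\label{eq:P}\\
Z^{-3/2}D^2Z^{-1/2}&=Q:=2X(1+8X),\label{eq:Q}\\
f_{6,6}&=XZ^2E,\label{eq:f66}\\
[f_{4,6}(z/2)+2f_{4,6}(z)]^2&=X(1+4X)Z^4.\label{eq:half}
\end{align}
\end{lemma}

\begin{proof}
The formula for $f_{4,6}$ follows from the definitions. By the eta quotient
criterion, $Z$ and $V:=XZ$ are holomorphic forms of weight 2. The forms $E$ and
\[
Z^{1/2}D^2Z^{-1/2}=\frac{3(DZ)^2-2ZD^2Z}{4Z^2}
\]
have weights 2 and 4. They are holomorphic, because $X$ and $Z$ have no zeros or
poles away from the cusps, and logarithmic derivatives have no poles at cusps.
Modulo $q^5$, the product expansions give
\begin{align*}
Z^{1/2}&\equiv1-2q-2q^3+6q^4,& Z^{-1/2}&\equiv1+2q+4q^2+10q^3+18q^4,\\
V&\equiv q+2q^2+q^3+4q^4,& E&\equiv1+6q+6q^2+42q^3+6q^4.
\end{align*}
Hence
\begin{align*}
E^2&\equiv1+12q+48q^2+156q^3+552q^4\equiv(Z+4V)(Z+16V),\\
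Z^{1/2}D^2Z^{-1/2}&\equiv2q+12q^2+58q^3+104q^4\equiv2V(Z+8V),
\end{align*}
which proves \eqref{eq:P} and \eqref{eq:Q}. Next,
\[
\frac{f_{6,6}}{f_{4,6}}
=\frac{(\eta_2\eta_3)^7}{(\eta_1\eta_6)^5}+\frac{(\eta_1\eta_6)^7}{(\eta_2\eta_3)^5}
=(1+5q+13q^2)+(q-7q^2)+O(q^3)
\]
is a holomorphic form of weight 2 by the same criterion. It therefore equals
$E$, which proves \eqref{eq:f66}.

For \eqref{eq:half}, write $f=f_{4,6}(z)=q-2q^2+\cdots$, and let
$u=f_{4,6}(\frac z2)$, $v=f_{4,6}(\frac{z+1}2)$. The weight-4 cusp form $u+v+4f$
vanishes twice at $i\infty$ and once at each other cusp, so $u+v=-4f$. For
$\Pi(p)=\prod_{n\ge1}(1-p^n)$, we have $\Pi(p)\Pi(-p)=\Pi(p^2)^3/\Pi(p^4)$.
Taking $p=q^{1/2}$ and $p=q^{3/2}$, we get
$uv=-(\eta_1\eta_3)^{10}/(\eta_2\eta_6)^2=-XZ^4$. Thus
$(u+2f)^2=4f^2-uv=X(1+4X)Z^4$.
\end{proof}

Wherever $E\ne0$, we use $X$ as a local coordinate and put
$\delta=X\,\mathrm d/\mathrm dX=E^{-1}D$. The next lemma is the known modular
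solution of the differential equation for Domb numbers \cite{Verrill,CCL,CZ}.

\begin{lemma}[A symmetric square]\label{lm:ode}
The functions $Z^{1/2}$ and $zZ^{1/2}$ solve
\begin{equation}\label{eq:ode2}
P\delta^2w+\tfrac12(\delta P)\delta w+Qw=0,
\end{equation}
and $Z,zZ,z^2Z$ form a basis for the kernel of
\begin{equation}\label{eq:ode3}
\PF=\delta^3+2X(2\delta+1)(5\delta^2+5\delta+2)+64X^2(\delta+1)^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial=R\delta=Z^{-1}D$, and let $w=pZ^{1/2}$ with $p\in\{1,z\}$. Then
$\partial w=Z^{-1/2}Dp-pDZ^{-1/2}$, so \eqref{eq:Q} gives
$\partial^2w=-pZ^{-1}D^2Z^{-1/2}=-Qw$. By \eqref{eq:P}, this is
\eqref{eq:ode2}. A product of two solutions is annihilated by
\[
R^{-1}[\partial^3+4Q\partial+2(\partial Q)]
=P\delta^3+\tfrac32(\delta P)\delta^2
+\big(\tfrac12\delta^2P+4Q\big)\delta+2(\delta Q)=\PF.\qedhere
\]
\end{proof}

\subsection{Modular parametrization of the transform}

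Put
\[
x(z)=-8i\Big(\frac{\eta_2\eta_6}{\eta_1\eta_3}\Big)^3,\qquad\text{so that}\qquad
x^2=-64X,\quad\theta=2\delta,\quad\frac{\mathrm d\log x}{\mathrm dz}=\pi iE.
\]
On the axis $z=iy$, the functions $X,Z,E$ are positive, and $x=-i\xi$ with
\begin{equation}\label{eq:xi}
\xi=8\sqrt X,\qquad \mathrm d\xi=-\pi\xi E\dd y.
\end{equation}
As $y\to0^+$, the transformation law of $\eta$ yields
\begin{equation}\label{eq:cusp}
\xi=e^{\pi/(6y)}\big[1+O(e^{-\pi/(3y)})\big],\qquad
\xi^2Z=\frac4{3y^2}\big[1+O(e^{-\pi/(3y)})\big].
\end{equation}
Since $\xi\to0$ as $y\to\infty$, the map $y\mapsto\xi$ is a decreasing bijection
of $(0,\infty)$ onto itself.

\begin{proposition}[The transform as a modular form]\label{prop:F}
For $z=iy$, $y>0$, we have
\begin{equation}\label{eq:F}
F(x(z))=\frac{\pi^2}{96}\big[1-3(2z-1)^2\big]Z(z).
\end{equation}
\end{proposition}

\begin{proof}
We start with the usual recursion for symmetric powers (cf.\ \cite{BS}). Let
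$L_0=1$, $L_1=\vartheta$ and $L_{k+1}=\vartheta L_k-k(5-k)t^2L_{k-1}$. If
$\vartheta^2w=t^2w$, induction gives
$L_k(w^4)=\frac{4!}{(4-k)!}w^{4-k}(\vartheta w)^k$ for $k\le4$, and then
$L_5(w^4)=0$. Taking $w=I+\lambda K$ and the coefficient of $\lambda^2$, we see
that $\phi_2$ is annihilated by
\[
L_5=\vartheta^5-4t^2(\vartheta+1)(5\vartheta^2+10\vartheta+8)+64t^4(\vartheta+2).
\]

Let $x>0$. Each function $\phi=t^{2m}\vartheta^k\phi_2$ is $O(\log^2t)$ at zero
and has polynomial growth at infinity. So we may differentiate the two integrals
in \eqref{eq:KT} under the integral sign, obtaining respectively
\[
\KT(t^2\phi)=x^{-2}\theta^2\KT\phi,\qquad\KT(\vartheta\phi)=-(\theta+2)\KT\phi.
\]
As $(\theta+2)^2=x^{-2}\theta^2x^2$, the equation $\KT(L_5\phi_2)=0$ becomes
$\theta^2N=0$, where
\[
N=\big[x^2(\theta+2)^3-4(\theta+1)(5\theta^2+10\theta+8)+64x^{-2}\theta^3\big]F
=-\frac8X\PF F.
\]
Thus $N$ is a linear function of $\log x$. By \eqref{eq:series} and
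\eqref{eq:bounds}, we have $\vartheta^3\phi_2=O(t)$ on $(0,\infty)$. The second
integral in \eqref{eq:KT} then shows that, as $x\to\infty$,
\[
x^2(\theta+2)^3F=-x^2\KT(\vartheta^3\phi_2)=O(x^{-1}),\qquad
\theta^kF=O(x^{-2}\log^2x)\quad(0\le k\le3).
\]
So $N\to0$, which forces $N=0$.

By Lemma \ref{lm:asymp}, the equation $\PF F=0$ continues to the negative
imaginary $x$-axis. By Lemma \ref{lm:ode}, the ratio $F(x(z))/Z(z)$ is then a
polynomial of degree at most 2 in $z=iy$. As $y\to0^+$, equations
\eqref{eq:Finf} and \eqref{eq:cusp} give
\[
\frac FZ=-\frac{x^2F}{\xi^2Z}
=-\frac{3y^2}4\left[\Big(\frac\pi{6y}-\frac{\pi i}2\Big)^2+\frac{\pi^2}{12}\right]+o(y^2)
=-\frac{\pi^2}{48}(1-6z+6z^2)+o(y^2).
\]
This identifies the polynomial, and proves \eqref{eq:F}.
\end{proof}

\begin{remark}
The equation $\PF F=0$ belongs to Vanhove's family \cite{Vanhove,ZhouDet}. Large
momentum asymptotics are also a familiar way of fixing solutions for such
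diagrams; see \cite{BFKNS}.
\end{remark}

\subsection{Wick rotations and two companion integrals}

\begin{lemma}[Wick rotation]\label{lm:Wick}
Let $\Phi$ be continuous on the quadrant $-\frac\pi2\le\arg x\le0$, $x\neq0$,
holomorphic in its interior, and real for $x>0$. If $\Phi$ is $O(|x|^{-3/2})$ at
zero and $O(|x|^{-5/2})$ at infinity, then
\[
\im\int_0^\infty\Phi(-it)\,t\dd t=0.
\]
\end{lemma}

\begin{proof}
By Cauchy's theorem, the integral equals $-\int_0^\infty\Phi(x)\,x\dd x$.
\end{proof}

The function $M(x)=K_0(e^{\pi i/2}x)K_0(e^{-\pi i/2}x)$ is real for $x>0$. On
the quadrant, it is $O(\log^2|x|)$ at zero and $O(|x|^{-1})$ at infinity. By
\eqref{eq:rot}, we have $M(-it)=K(K+\pi iI)$. The choices $\Phi=M^3$, $\Phi=M^4$
and $\Phi(x)=K_0(\xi x)[M(x)]^2$, with $\xi>0$, give respectively
\begin{gather}
3\IKM(1,5;1)=\pi^2\IKM(3,3;1),\label{eq:sum6}\\
\IKM(1,7;1)=\pi^2\IKM(3,5;1),\label{eq:sum8}\\
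4\re G(-i\xi)=\pi^2h_2(\xi)-h_4(\xi).\label{eq:ReG}
\end{gather}
Directly from \eqref{eq:rot}, we also have
\begin{equation}\label{eq:Im}
\im F(-i\xi)=\frac\pi2h_2(\xi),\qquad\im G(-i\xi)=\frac\pi2h_3(\xi).
\end{equation}

\begin{remark}
Identities \eqref{eq:sum6}--\eqref{eq:ReG} were proved by Zhou, and this use of
powers of $M$ is his as well; see \cite[\S2.1]{ZhouSurvey} and
\cite[(2.26)]{ZhouMahler}.
\end{remark}

The companions of $F$ are
\[
A(x)=\int_0^\infty I_0(xt)\phi_3(t)\,t\dd t,\qquad
S(x)=\int_0^\infty I_0(xt)\phi_4(t)\,t\dd t+4G(x).
\]
Both displayed integrals are holomorphic for $|\re x|<2$.

\begin{proposition}[Companions and Hankel transforms]\label{prop:AS}
For $z=iy$ and $\xi$ as in \eqref{eq:xi}, we have
\begin{equation}\label{eq:h}
h_2(\xi)=\frac\pi4yZ(iy),\qquad h_3(\xi)=\frac{\pi^2}{16}Z(iy).
\end{equation}
For $z=\frac12+iy$ with $y$ large, and $x=x(z)$, we have
\begin{equation}\label{eq:line}
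A=\frac{\pi^2}{16}Z,\qquad S=\frac{\pi^3}4yZ,\qquad
F=\frac{\pi^2}{96}(1+12y^2)Z.
\end{equation}
\end{proposition}

\begin{proof}
Let $z=iy$ and $x=-i\xi$. The imaginary part of \eqref{eq:F} gives the formula
for $h_2$. Since $A(x)=h_3(\xi)$, equations \eqref{eq:ReG} and \eqref{eq:Im} now
show that
\begin{equation}\label{eq:SA}
S(x)-2\pi iA(x)=\pi^2h_2(\xi)=\frac{\pi^3}{4i}zZ .
\end{equation}
We compare the logarithmic terms on the two sides. By \eqref{eq:series}, both
$A(x)$ and $S(x)+4A(x)\log x$ are convergent power series in $x^2$ near zero.
Also, $x^2=O(q)$ and $\log x-\pi iz$ are convergent power series in $q$. So
\eqref{eq:SA} shows that
\[
A-\frac{\pi^2}{16}Z\qquad\text{and}\qquad z\Big(A-\frac{\pi^2}{16}Z\Big)
\]
are both convergent power series in $q$. As $z=(\log q)/(2\pi i)$ is not
meromorphic at $q=0$, they vanish. Hence
\[
A=\frac{\pi^2}{16}Z,\qquad S=\frac{\pi^3}{4i}\Big(z-\frac12\Big)Z
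\]
for large $y$, and by analyticity for all $y>0$. This proves \eqref{eq:h}.

When $\im z$ is large, $\re E>0$. So $\arg x(z)$ increases from $-\frac\pi2$ to
$0$ as $\re z$ goes from $0$ to $\frac12$, while $|x|$ stays small. We may
therefore continue the last two formulae and \eqref{eq:F} to $\re z=\frac12$,
where they read \eqref{eq:line}.
\end{proof}

\section{Feynman diagrams with 5 Bessel factors}\label{sec:five}

\subsection{Locating the CM point}

The operator $\theta^2$ multiplies $I_0(xt)$ and $K_0(xt)$ by $x^2t^2$. At
$x=1$, the definitions therefore give
\begin{equation}\label{eq:shell}
\begin{aligned}
F=A&=\IKM(2,3;1),&\qquad S&=5\IKM(1,4;1),\\
\theta^2F=\theta^2A&=\IKM(2,3;3),&\theta^2S&=5\IKM(1,4;3).
\end{aligned}
\end{equation}

\begin{lemma}[The point $x=1$]\label{lm:CM}
Let $z_0=\frac12+\frac{i\sqrt{15}}6$. Then $x(z_0)=1$, the formulae
\eqref{eq:line} hold near $z_0$, and
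\begin{equation}\label{eq:CM}
R(z_0)=\frac{3\sqrt5}8,\qquad Z(z_0)=\frac{8\sqrt{15}\,C}\pi.
\end{equation}
\end{lemma}

\begin{proof}
On $z=\frac12+iy$, the product expansion shows that $x>0$, and that $x\to0$ as
$y\to\infty$. Let $(y_0,\infty)$, with $y_0\ge0$, be the largest such interval
on which $x<1$. The formulae \eqref{eq:line} continue analytically to this
interval.

On $(0,1]$, the function $F$ decreases strictly and $A$ increases, with
$F(1)=A(1)$. Thus
\[
\frac{1+12y^2}6=\frac FA>1\qquad(y>y_0).
\]
It follows that $y_0>0$, and so $x=1$ at $y=y_0$. There $F=A$, which gives
$y_0=\sqrt{15}/6$. The formulae \eqref{eq:line} persist near $y_0$, because
$A,S,F$ are holomorphic at $x=1$. For $y\geq y_0$, we have $Z>0$ by
\eqref{eq:line}. Also $R^2=(1-x^2/16)(1-x^2/4)>0$ and $R\to1$ as $y\to\infty$,
so $R(z_0)=3\sqrt5/8$.

For a fundamental discriminant $d<-4$ of class number $h$, the Chowla--Selberg
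formula \cite{SC} states that
\[
\prod_{[a,b,c]}\frac1{\sqrt a}\left|\eta\Big(\frac{b+\sqrt d}{2a}\Big)\right|^2
=(2\pi|d|)^{-h/2}\prod_{m=1}^{|d|}
\Big[\Gamma\Big(\frac m{|d|}\Big)\Big]^{\frac12\left(\frac dm\right)},
\]
where $[a,b,c]$ runs over the classes of positive definite binary quadratic
forms of discriminant $d$. For $d=-15$, the two classes $[3,3,2]$ and $[1,3,6]$
give exactly the points $z_0$ and $3z_0$. The character is $1$ at $m=1,2,4,8$
and $-1$ at $m=14,13,11,7$. Euler's reflection formula and
$\prod_{j=0}^3\sin(2^j\pi/15)=\frac1{16}$ then yield
\[
|\eta(z_0)\eta(3z_0)|^2
=\frac{\sqrt3}{120\pi^3}\prod_{j=0}^3\Gamma\Big(\frac{2^j}{15}\Big)
=\frac{2\sqrt{15}\,C}\pi .
\]
Since $|Z|=|\eta_1\eta_3|^2|X|^{-1/3}$ and $X(z_0)=-\frac1{64}$, the value of
$Z(z_0)$ follows.
\end{proof}

\subsection{Evaluation of the matrix}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The first column follows from \eqref{eq:line}, \eqref{eq:shell} and
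\eqref{eq:CM}.

For the second column, consider the solutions $w_0=\sqrt Z$ and $w_1=y\sqrt Z$
of \eqref{eq:ode2}. At $X=-\frac1{64}$, that equation reads
$\delta^2w=\frac15\delta w+\frac7{180}w$. Let $\mu_j$ be the value of
$\delta w_j/w_j+\frac1{10}$ at $z_0$. The product rule gives
\begin{equation}\label{eq:mu}
\frac{\delta^2(w_jw_k)}{w_jw_k}=\frac{13}{225}+2\mu_j\mu_k\qquad\text{at }z_0.
\end{equation}
By \eqref{eq:shell}, both $F-A=\frac{\pi^2}{96}(12w_1^2-5w_0^2)$ and
$\delta^2(F-A)$ vanish at $z_0$. Hence $\mu_0^2=\mu_1^2$. On the other hand,
\[
\mu_0-\mu_1=-\frac{\delta y}y=\frac1{2\pi yRZ}=\frac1{15\sqrt5\,C}\ne0.
\]
Therefore $\mu_0=-\mu_1=1/(30\sqrt5\,C)$. Now $A$ is a multiple of $w_0^2$, and
$S$ is a multiple of $w_0w_1$. With $\theta=2\delta$, equation \eqref{eq:mu}
becomes
\[
\frac{\theta^2A}A=\frac4{225}\Big(13+\frac1{10C^2}\Big),\qquad
\frac{\theta^2S}S=\frac4{225}\Big(13-\frac1{10C^2}\Big)
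\]
at $x=1$. By \eqref{eq:shell}, this gives the second column.
\end{proof}

\begin{remark}
The moment $\IKM(1,4;5)$ of \cite[\S3.3]{ZhouWick} follows too. At
$X=-\frac1{64}$, the operator $64(\delta-1)\PF$ equals
$45\delta^2(\delta-1)^2-57\delta^2+1$. Since $\PF S=0$, and
$16\delta^2(\delta-1)^2$ multiplies both Bessel kernels by $x^4t^4$, we get
\[
45\IKM(1,4;5)-228\IKM(1,4;3)+16\IKM(1,4;1)=0.
\]
Thus
$\IKM(1,4;5)=\pi^2\left(\frac4{15}\right)^3\left(43C-\frac{19}{40C}\right)$.
\end{remark}

\section{Feynman diagrams with 6 Bessel factors}\label{sec:six}

\subsection{Critical $L$-values from a splitting into $4+2$ factors}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Multiply \eqref{eq:IK} by $\phi_j(t)t$ and integrate. As
$J_0(\xi t)=O((\xi t)^{-1/2})$, the double integral converges absolutely, so
\[
\IKM(5-j,j+1;1)=\int_0^\infty\frac{h_j(\xi)\dd\xi}{\sqrt{\xi^2+4}}.
\]
On $z=iy$, we have $\xi^2+4=4(1+16X)$. The denominator therefore cancels one
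factor of $R=\sqrt{(1+4X)(1+16X)}$. By \eqref{eq:xi} and \eqref{eq:half},
\[
-\frac{Z\dd\xi}{\sqrt{\xi^2+4}}=4\pi Z^2\sqrt{X(1+4X)}\dd y
=4\pi\big[f_{4,6}(iy/2)+2f_{4,6}(iy)\big]\dd y,
\]
where the sign of the square root is fixed by $f_{4,6}(iy)>0$. The last bracket
has Mellin transform $(2^s+2)\Lambda_4(s)$. Substituting \eqref{eq:h} and using
\eqref{eq:FE}, we obtain
\[
\IKM(2,4;1)=\pi^3\Lambda_4(1)=6\pi^3\Lambda_4(3),\qquad
\IKM(3,3;1)=6\pi^2\Lambda_4(2).
\]
Together with \eqref{eq:Lambda} and \eqref{eq:sum6}, this proves (b).
\end{proof}

\begin{remark}
A different $4+2$ splitting, through Neumann's formula for $I_0^2$, appears in
\cite[\S2.2]{ZhouLaporta}. There it is used to express $\IKM(3,3;1)$ by
hypergeometric series.
\end{remark}

\section{Feynman diagrams with 8 Bessel factors}\label{sec:eight}

\subsection{Critical $L$-values from Parseval's theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
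We argue as in \cite[Theorem 3.3(a)]{ZhouQ}. By \eqref{eq:xi} and
\eqref{eq:f66}, we have $-Z^2\xi\dd\xi=64\pi f_{6,6}(iy)\dd y$. Substituting
\eqref{eq:h} into \eqref{eq:Parseval} and using \eqref{eq:FE}, we obtain
\begin{align*}
\IKM(2,6;1)&=\tfrac14\pi^5\Lambda_6(1)=9\pi^5\Lambda_6(5),\\
\IKM(3,5;1)&=\pi^4\Lambda_6(2)=6\pi^4\Lambda_6(4),\\
\IKM(4,4;1)&=4\pi^3\Lambda_6(3).
\end{align*}
Together with \eqref{eq:Lambda} and \eqref{eq:sum8}, this proves (c).
\end{proof}

\subsection{The sum rule}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
By \eqref{eq:F}, \eqref{eq:ReG}, \eqref{eq:Im} and \eqref{eq:h}, we have
\[
F(-i\xi)=\frac{\pi^2h_2^2}{8h_3}-\frac{h_3}3+\frac{\pi i}2h_2,\qquad
4G(-i\xi)=\pi^2h_2-h_4+2\pi ih_3 .
\]
Lemma \ref{lm:asymp} allows us to take $\Phi=FG$ in Lemma \ref{lm:Wick}. Hence,
by \eqref{eq:Parseval},
\begin{align*}
0=\frac{48}\pi\im\int_0^\infty F(-i\xi)G(-i\xi)\,\xi\dd\xi
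&=\int_0^\infty\big(9\pi^2h_2^2-8h_3^2-6h_2h_4\big)\,\xi\dd\xi\\
&=9\pi^2\IKM(4,4;1)-14\IKM(2,6;1).
\end{align*}
By (c), it follows that
$L(f_{6,6},5)/L(f_{6,6},3)=\frac4{27}\cdot\frac{9\pi^2}{14}=\frac{2\pi^2}{21}$.
\end{proof}

\begin{remark}
This is the argument of \cite[Theorem 3.3(b)]{ZhouQ}, with Lemma \ref{lm:Wick}
in place of the cancellation formula for Hilbert transforms used there.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBBG} D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser,
Elliptic integral evaluations of Bessel moments and applications,
\emph{J. Phys. A} \textbf{41} (2008), 205203. arXiv:0801.0891.

\bibitem{BKV} S. Bloch, M. Kerr and P. Vanhove,
A Feynman integral via higher normal functions,
\emph{Compos. Math.} \textbf{151} (2015), 2329--2375.

\bibitem{BFKNS} K. B\"onisch, F. Fischbach, A. Klemm, C. Nega and R. Safari,
Analytic structure of all loop banana amplitudes. arXiv:2008.10574.

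\bibitem{BS} J. M. Borwein and B. Salvy,
A proof of a recurrence for Bessel moments,
\emph{Exp. Math.} \textbf{17} (2008), 223--230.

\bibitem{BSWZ} J. M. Borwein, A. Straub, J. Wan and W. Zudilin,
Densities of short uniform random walks,
\emph{Canad. J. Math.} \textbf{64} (2012), 961--990.

\bibitem{Broadhurst} D. Broadhurst,
Feynman integrals, $L$-series and Kloosterman moments,
\emph{Commun. Number Theory Phys.} \textbf{10} (2016), 527--569.
arXiv:1604.03057.

\bibitem{CCL} H. H. Chan, S. H. Chan and Z. Liu,
Domb's numbers and Ramanujan--Sato type series for $1/\pi$,
\emph{Adv. Math.} \textbf{186} (2004), 396--410.

\bibitem{CZ} H. H. Chan and W. Zudilin,
New representations for Ap\'ery-like sequences,
\emph{Mathematika} \textbf{56} (2010), 107--117.

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik,
\emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{Laporta} S. Laporta,
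Analytical expressions of 3 and 4-loop sunrise Feynman integrals and
4-dimensional lattice integrals. arXiv:0803.1007.

\bibitem{Ono} K. Ono, \emph{The Web of Modularity},
CBMS Regional Conference Series in Mathematics 102, Amer. Math. Soc., 2004.

\bibitem{Samart} D. Samart, Feynman integrals and critical modular $L$-values,
\emph{Commun. Number Theory Phys.} \textbf{10} (2016), 133--156.

\bibitem{SC} A. Selberg and S. Chowla, On Epstein's zeta-function,
\emph{J. Reine Angew. Math.} \textbf{227} (1967), 86--110.

\bibitem{Vanhove} P. Vanhove,
The physics and the mixed Hodge structure of Feynman integrals,
\emph{Proc. Sympos. Pure Math.} \textbf{88} (2014), 161--194.

\bibitem{Verrill} H. A. Verrill, Root lattices and pencils of varieties,
\emph{J. Math. Kyoto Univ.} \textbf{36} (1996), 423--446.

\bibitem{Watson} G. N. Watson,
\emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
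Cambridge University Press, 1944.

\bibitem{Zagier} D. Zagier, Elliptic modular forms and their applications,
in \emph{The 1-2-3 of Modular Forms}, Springer, 2008, 1--103.

\bibitem{ZhouWick} Y. Zhou,
Wick rotations, Eichler integrals, and multi-loop Feynman diagrams,
\emph{Commun. Number Theory Phys.} \textbf{12} (2018), 127--192.
arXiv:1706.08308.

\bibitem{ZhouDet} Y. Zhou,
Wro\'nskian factorizations and Broadhurst--Mellit determinant formulae,
\emph{Commun. Number Theory Phys.} \textbf{12} (2018), 355--407.

\bibitem{ZhouLaporta} Y. Zhou, On Laporta's 4-loop sunrise formulae.
arXiv:1801.02182.

\bibitem{ZhouSurvey} Y. Zhou,
Some algebraic and arithmetic properties of Feynman diagrams. arXiv:1801.05555.

\bibitem{ZhouQ} Y. Zhou, $\mathbb Q$-linear dependence of certain Bessel moments.
arXiv:1911.04141.

\bibitem{ZhouMahler} Y. Zhou, Mahler measures and vacuum determinants.
arXiv:2612.25106.

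\end{thebibliography}

\end{document}
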